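\documentclass[leqno,12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear]{natbib}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\res}{\operatorname{res}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Ab}{\overline{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:} }{\hfill$\Box$\par\bigskip}
\numberwithin{equation}{section}

\begin{document}

\title{Canonical moments of matrix measures, Verblunsky coefficients and a short proof of the Geronimus relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dette and Wagener showed that the canonical moments $A_n$ of a matrix measure on the unit circle are its Verblunsky coefficients. For a symmetric measure they proved $A_n=2U_n-I_p$, where the $U_n$ are the canonical moments of the associated measure on $[-1,1]$, and they deduced the Geronimus relations. We give short, self-contained proofs of all three results. The identity $A_n=2U_n-I_p$ is obtained by applying one orthogonal projection to Euler's formula for $e^{\pm in\theta/2}$ and noting that even and odd functions are orthogonal. No determinants, extremal measures or existence theorems for moment problems are needed.
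\end{abstract}

\section{Introduction}

A symmetric measure on the unit circle corresponds to a measure on the interval $[-1,1]$, and the Geronimus relations connect the recursion coefficients of the two systems of orthogonal polynomials. The scalar theory goes back to Szeg\H{o} and Geronimus [see \cite{szego}, Section 11.5, and \cite{simon}, Chapter 13]. Later proofs include one by \cite{fg} using canonical moments and one by \cite{kn} using CMV matrices. Matrix measures were treated by \cite{ym} and by \cite{dps}, who asked for a proof based on canonical moments. Such a proof was supplied by \cite{dw}. They identified the canonical moments $A_n$ on the circle with the Verblunsky coefficients (their Theorem 3.3), established the relation
\begin{equation}\label{main}
A_n=2U_n-I_p
\end{equation}
with the canonical moments $U_n$ on the interval (Theorem 4.3), and derived the Geronimus relations from it (Theorem 4.4). Their argument uses block Toeplitz determinants, the characterization of both moment spaces, two pairs of extremal measures and the theory of \cite{ds}. Relation (\ref{main}) has since been applied to random matrices by \cite{gnr}, who refer to \cite{dw} for its proof and to Wagener's dissertation for complex measures.

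This note proves the three theorems directly from the definitions, for real or complex measures and up to the last index at which the canonical moments exist. In Section 2 we express $A_n$ through two functions, the residuals of $e^{\pm in\theta/2}$ after projection on the frequencies in between. In Section 3 one Gram--Schmidt step gives the Szeg\H{o} recursions with coefficient $A_n$. Apart from the centering of the frequencies, these two steps are the classical argument with forward and backward prediction errors [see \cite{whittle}, \cite{mvk} and \cite{dgk}], and we claim no novelty for them. The main simplification comes in Section 4. For a symmetric measure the even and odd parts of the residuals are orthogonal, and their Gram matrices are, up to a common factor, the distances from the $n$th moment on the interval to its lower and upper bound. Their sum and difference give (\ref{main}). The Geronimus relations then follow by adding the two recursions of Section 3, a device that we take from the split Levinson algorithm of \cite{dg86} [see \cite{dvz}, Section 4, for an account, and \cite{dg88} for multichannel versions].

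\section{Canonical moments on the unit circle}

Let $\mu$ be a $p\times p$ matrix of finite complex Borel measures on the unit circle whose values are nonnegative definite matrices. We write $z=e^{i\theta}$ with $-\pi\le\theta\le\pi$, and divide any mass at $z=-1$ equally between $\theta=\pm\pi$. Put
\[
\Gamma_k=\int e^{ik\theta}d\mu(\theta)=\alpha_k+i\beta_k,\qquad T_m=(\Gamma_{k-j})_{j,k=0}^m,
\]
with hermitian $\alpha_k,\beta_k$. For matrix functions $F,G$ with $p$ rows let
\[
\ip FG=\int F(\theta)^*\,d\mu(\theta)\,G(\theta).
\]
A scalar function $h$ is identified with $hI_p$. Thus $T_m$ is the Gram matrix $\ip FF$ of the row $F=(1,z,\dots,z^m)$, and $T_m\ge0$.

The moment space ${\cal M}_{2m+1}$ consists of the vectors $\lambda_m=(\alpha_0,\alpha_1,\beta_1,\dots,\alpha_m,\beta_m)$ of all such measures. Its interior is taken among tuples of hermitian matrices, or of real symmetric matrices if only real measures are admitted. Let $N(\mu)\le\infty$ be the first $m\ge0$ for which $\lambda_m$ is a boundary point. All we need to know about this number is that
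\begin{equation}\label{pos}
T_m>0\qquad\text{for } m<N(\mu).
\end{equation}
Indeed, for small $\varepsilon>0$ the vector $\lambda_m-(\varepsilon I_p,0,\dots,0)$ still lies in ${\cal M}_{2m+1}$, so its Toeplitz matrix $T_m-\varepsilon I$ is nonnegative definite.

For $1\le m<N(\mu)$ let $a_m=(\Gamma_1,\dots,\Gamma_m)$, $b_m=(\Gamma_{-m},\dots,\Gamma_{-1})$ and
\[
L_m=\Gamma_0-a_mT_{m-1}^{-1}a_m^*,\qquad R_m=\Gamma_0-b_mT_{m-1}^{-1}b_m^*,\qquad M_m=a_mT_{m-1}^{-1}b_m^*,
\]
and let $L_0=R_0=\Gamma_0$, $M_0=0$. As Schur complements in $T_m$, the matrices $L_m$ and $R_m$ are positive definite. The following definition is that of \cite{dw}.

\begin{definition}\label{defA}
For $1\le n\le N(\mu)$ the $n$th canonical moment of $\mu$ is
\[
A_n=L_{n-1}^{-1/2}\,\Delta_n\,R_{n-1}^{-1/2},\qquad\text{where }\ \Delta_n=\Gamma_n-M_{n-1}.
\]
\end{definition}

Our only tool is orthogonal projection. Let $F=(F_1,\dots,F_r)$ be a row of $p\times p$ matrix functions with $\ip FF>0$, and let $V=\spn F=\{\sum_jF_jC_j\mid C_j\in\C^{p\times p}\}$. The \emph{residual}
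\[
\res(f\mid V)=f-F\ip FF^{-1}\ip Ff
\]
is the unique element of $f+V$ orthogonal to $V$. Inner products of residuals are Schur complements:
\begin{equation}\label{schur}
\ip{\res(g\mid V)}{\res(f\mid V)}=\ip gf-\ip gF\ip FF^{-1}\ip Ff .
\end{equation}
For an empty row $V=\{0\}$ and nothing is subtracted. Now put
\[
w=e^{i\theta/2},\qquad V_n=\spn(w^{-n},w^{-n+2},\dots,w^{n}),\qquad V_{-1}=\{0\}.
\]
Multiplication by $w$ preserves inner products, so the row defining $V_n$ has Gram matrix $T_n$. By (\ref{pos}) we may therefore define
\[
f_n=\res(w^{n}\mid V_{n-2}),\qquad g_n=\res(w^{-n}\mid V_{n-2})\qquad(1\le n\le N(\mu)+1).
\]

\begin{lemma}\label{gram}
For $1\le n\le N(\mu)$,
\[
\ip{g_n}{g_n}=L_{n-1},\qquad \ip{f_n}{f_n}=R_{n-1},\qquad \ip{g_n}{f_n}=\Delta_n .
\]
\end{lemma}

\begin{pf}
Apply (\ref{schur}) to the row $F=(w^{-n+2},\dots,w^{n-2})$. Here $\ip FF=T_{n-2}$, $\ip{w^{-n}}F=a_{n-1}$, $\ip{w^n}F=b_{n-1}$ and $\ip{w^{-n}}{w^n}=\Gamma_n$.
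\end{pf}

\begin{remark}\rm
The geometric meaning of $A_n$ is not used below, but it is quickly recovered. Every block Toeplitz matrix $T_n\ge0$ comes from a measure, by the following standard argument [see for example \cite{zag}]. Write $T_n=X^*X$ with block columns $X_0,\dots,X_n$. Since $(X_0,\dots,X_{n-1})$ and $(X_1,\dots,X_n)$ have the same Gram matrix, $X_k=W^kX_0$ for some unitary matrix $W$. If $\Pi$ is the spectral measure of $W$, then $X_0^*\Pi(\cdot)X_0$ has the moments $\Gamma_0,\dots,\Gamma_n$. In the real case one takes its entrywise real part. Now suppose that $T_{n-1}>0$. The Schur complement of the central block $T_{n-2}$ in $T_n$ is
$\left(\begin{smallmatrix}L_{n-1}&\Delta_n\\ \Delta_n^*&R_{n-1}\end{smallmatrix}\right)$.
Hence $\Gamma_n$ is a possible next moment exactly when $A_nA_n^*\le I_p$, and $A_n$ records its position in this matrix ball.
\end{remark}

\section{Matrix polynomials and the Szeg\H{o} recursions}

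The passage from $n$ to $n+1$ is a single Gram--Schmidt step.

\begin{lemma}\label{step}
For $1\le n\le N(\mu)$,
\begin{equation}\label{rec}
f_{n+1}=w\,\bigl(f_n-g_nL_{n-1}^{-1}\Delta_n\bigr),\qquad
g_{n+1}=w^{-1}\bigl(g_n-f_nR_{n-1}^{-1}\Delta_n^*\bigr).
\end{equation}
\end{lemma}

\begin{pf}
The first bracket is orthogonal to $V_{n-2}$, and by Lemma \ref{gram} also to $g_n$. It is thus orthogonal to $V_{n-2}+\spn(g_n)=w^{-1}V_{n-1}$, and it lies in $w^n+w^{-1}V_{n-1}$. Multiplying by $w$ gives the element of $w^{n+1}+V_{n-1}$ orthogonal to $V_{n-1}$, which is $f_{n+1}$. For the second identity interchange $f$ with $g$ and $w$ with $w^{-1}$.
\end{pf}

These are the Szeg\H{o} recursions, and it remains to translate the notation. The right and left inner products of matrix polynomials in $z$ are $\ip PQ_R=\ip PQ$ and $\ip PQ_L=\int P\,d\mu\,Q^*=\ip{P^*}{Q^*}$. The reversal of a polynomial of degree $m$ is $\tilde P(z)=z^mP(1/\bar z)^*$, which equals $z^mP(z)^*$ on the circle. We have $w^{m-1}V_{m-1}=\spn(1,z,\dots,z^{m-1})$, and $V_{m-1}$ is closed under taking adjoints. So for $0\le m\le N(\mu)$ the monic right and left orthogonal polynomials of degree $m$ and their reversals are
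\begin{equation}\label{dict}
\begin{aligned}
\Phi_m^R&=w^{m-1}f_{m+1},&\qquad \Phi_m^L&=w^{m-1}g_{m+1}^*,\\
\tilde\Phi_m^R&=w^{m+1}f_{m+1}^*,& \tilde\Phi_m^L&=w^{m+1}g_{m+1}.
\end{aligned}
\end{equation}
As in \cite{dw}, orthonormal polynomials are normalized to have positive definite leading coefficients. By Lemma \ref{gram} they are
\[
\phi_m^R=\Phi_m^RR_m^{-1/2},\qquad \phi_m^L=L_m^{-1/2}\Phi_m^L\qquad(m<N(\mu)).
\]
With $\rho_m^R=R_{m+1}^{1/2}R_m^{-1/2}$ and $\rho_m^L=L_m^{-1/2}L_{m+1}^{1/2}$, the Verblunsky coefficient $H_{m+1}$ is defined by
\begin{equation}\label{szego}
z\phi_m^R-\phi_{m+1}^R\rho_m^R=\tilde\phi_m^LH_{m+1},\qquad
z\phi_m^L-\rho_m^L\phi_{m+1}^L=H_{m+1}\tilde\phi_m^R .
\end{equation}
The subtracted terms equal $\Phi_{m+1}^RR_m^{-1/2}$ and $L_m^{-1/2}\Phi_{m+1}^L$. They are to be read in this way when $m+1=N(\mu)$, where only the monic polynomials are available.

\begin{theorem}\label{AH}
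Let $0\le m<N(\mu)$. Each of the recursions (\ref{szego}) holds for exactly one matrix $H_{m+1}$, namely $H_{m+1}=A_{m+1}$.
\end{theorem}

\begin{pf}
Take $n=m+1$ in (\ref{rec}), and multiply the first identity and the adjoint of the second by $w^m$. By (\ref{dict}),
\[
z\Phi_m^R-\Phi_{m+1}^R=\tilde\Phi_m^LL_m^{-1}\Delta_{m+1},\qquad
z\Phi_m^L-\Phi_{m+1}^L=\Delta_{m+1}R_m^{-1}\tilde\Phi_m^R .
\]
Multiply the first equation by $R_m^{-1/2}$ on the right and the second by $L_m^{-1/2}$ on the left. Since $\tilde\phi_m^L=\tilde\Phi_m^LL_m^{-1/2}$ and $\tilde\phi_m^R=R_m^{-1/2}\tilde\Phi_m^R$, we obtain (\ref{szego}) with $H_{m+1}=A_{m+1}$. The coefficient is unique because $\tilde\phi_m^L(0)=L_m^{-1/2}$ and $\tilde\phi_m^R(0)=R_m^{-1/2}$ are invertible.
\end{pf}

\section{Symmetric measures and the Geronimus relations}

From now on $\mu=\mu_C$ is invariant under $\theta\mapsto-\theta$, and $N=N(\mu_C)$. The Szeg\H{o} mapping assigns to $\mu_C$ its image $\mu_I$ under $x=\cos\theta$. From the moments $S_k=\int_{-1}^1x^kd\mu_I(x)$ we form the block Hankel matrices
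\begin{align*}
\underline H_{2m}&=(S_{j+k})_{j,k=0}^{m},&
\overline H_{2m}&=(S_{j+k}-S_{j+k+2})_{j,k=0}^{m-1},\\
\underline H_{2m+1}&=(S_{j+k}+S_{j+k+1})_{j,k=0}^{m},&
\overline H_{2m+1}&=(S_{j+k}-S_{j+k+1})_{j,k=0}^{m}.
\end{align*}
For $n\ge1$, deleting the last block row and column of $\underline H_n$ and $\overline H_n$ leaves $\underline H_{n-2}$ and $\overline H_{n-2}$, which may be empty. The moment $S_n$ occurs only in the last diagonal block. If $\underline H_{n-2}$ and $\overline H_{n-2}$ are invertible, their Schur complements therefore have the form
\begin{equation}\label{Spm}
\underline H_n/\underline H_{n-2}=S_n-S_n^-,\qquad \overline H_n/\overline H_{n-2}=S_n^+-S_n,
\end{equation}
where $S_n^\pm$ depend only on $S_0,\dots,S_{n-1}$. Written out, (\ref{Spm}) is the definition of $S_n^\pm$ in \cite{dw}. For example, $S_1^\pm=\pm S_0$, $S_2^+=S_0$ and $S_2^-=S_1S_0^{-1}S_1$. These matrices are the extreme values of the $n$th moment given the earlier ones, but we shall not use this fact.

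\begin{definition}\label{defU}
With $D_n=S_n^+-S_n^-$, the hermitian and non-hermitian canonical moments of $\mu_I$ are
\[
U_n=D_n^{-1/2}(S_n-S_n^-)D_n^{-1/2},\qquad \overline U_n=D_n^{-1}(S_n-S_n^-).
\]
\end{definition}

The proofs below show that all the inverses exist for $1\le n\le N$. The usual requirement that $(S_0,\dots,S_{n-1})$ be interior to the moment space of $[-1,1]$ is also met in this range. Indeed, this vector is the image of $\lambda_{n-1}$ under a surjective linear map, which is open and sends the one moment space into the other.

The next lemma is Euler's formula for the residuals. For $p=1$ it is a form of the classical connection between orthogonal polynomials on the circle and on the interval [see \cite{szego}, Section 11.5, and, for half angles, \cite{dvz}, Sections 4 and 5]. We write $P_m$ for the monic right orthogonal polynomial of degree $m$ for $\mu_I$.

\begin{lemma}\label{euler}
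For $1\le n\le N+1$ there are functions $c_n$ and $s_n$ such that
\begin{gather}
f_n=2^{n/2-1}(c_n+is_n),\qquad g_n=2^{n/2-1}(c_n-is_n),\label{cs}\\
\ip{c_n}{s_n}=0,\qquad \ip{c_n}{c_n}=S_n-S_n^-,\qquad \ip{s_n}{s_n}=S_n^+-S_n.\label{norms}
\end{gather}
If $n=2m$, then $c_n=P_m(x)$.
\end{lemma}

\begin{pf}
Consider the following rows of even and of odd functions of $\theta$:
\begin{align*}
E_{2m}&=(1,x,\dots,x^m),& O_{2m}&=\sin\theta\;(1,x,\dots,x^{m-1}),\\
E_{2m+1}&=\sqrt2\cos\tfrac\theta2\;(1,x,\dots,x^m),& O_{2m+1}&=\sqrt2\sin\tfrac\theta2\;(1,x,\dots,x^m).
\end{align*}
The squares of the prefactors are $1$, $1-x^2$, $1+x$ and $1-x$, so $\ip{E_n}{E_n}=\underline H_n$ and $\ip{O_n}{O_n}=\overline H_n$. Write $E_n=(E_{n-2},e_n)$ and $O_n=(O_{n-2},o_n)$. Substituting $x=(w^2+w^{-2})/2$ and comparing the coefficients of $w^n$ and $w^{-n}$, we find
\begin{equation}\label{lead}
2^{n/2-1}(e_n\pm io_n)\in w^{\pm n}+V_{n-2}\qquad(n\ge1).
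\end{equation}
By induction, the $n+1$ functions in $(E_n,O_n)$ form a basis of $V_n$. Hence $T_{n-2}>0$ implies $\underline H_{n-2}>0$ and $\overline H_{n-2}>0$, and we can put
\[
c_n=\res(e_n\mid\spn E_{n-2}),\qquad s_n=\res(o_n\mid\spn O_{n-2}).
\]
For $n=2m$ the first formula is the definition of $P_m(x)$. The last two identities in (\ref{norms}) follow from (\ref{schur}) and (\ref{Spm}).

Since $\mu_C$ is symmetric, every even function is orthogonal to every odd function. The even function $c_n$ and the odd function $s_n$ are therefore orthogonal to each other and to the whole of $V_{n-2}$. By (\ref{lead}), $2^{n/2-1}(c_n\pm is_n)$ lies in $w^{\pm n}+V_{n-2}$, so (\ref{cs}) follows from the uniqueness of residuals.
\end{pf}

We can now read off the main result. As in \cite{dw}, let $\Ab_n=L_{n-1}^{-1/2}A_nL_{n-1}^{1/2}$.

\begin{theorem}\label{AU}
Let $\mu_C$ be a symmetric matrix measure on the unit circle and $\mu_I$ its image under the Szeg\H{o} mapping. For $1\le n\le N(\mu_C)$,
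\[
A_n=2U_n-I_p,\qquad \Ab_n=2\overline U_n-I_p .
\]
In particular $A_n$ is hermitian, and it is real and symmetric if $\mu_C$ is real.
\end{theorem}

\begin{pf}
Inserting (\ref{cs}) into Lemma \ref{gram} and using (\ref{norms}) gives
\begin{equation}\label{sumdiff}
\begin{aligned}
L_{n-1}=R_{n-1}&=2^{n-2}\bigl(\ip{c_n}{c_n}+\ip{s_n}{s_n}\bigr)=2^{n-2}D_n,\\
\Delta_n&=2^{n-2}\bigl(\ip{c_n}{c_n}-\ip{s_n}{s_n}\bigr)=2^{n-2}\bigl(2(S_n-S_n^-)-D_n\bigr).
\end{aligned}
\end{equation}
Thus $D_n>0$, $A_n=L_{n-1}^{-1/2}\Delta_nL_{n-1}^{-1/2}=2U_n-I_p$ and $\Ab_n=L_{n-1}^{-1}\Delta_n=2\overline U_n-I_p$.
\end{pf}

This proof uses neither a recurrence relation nor any other result of Section 3. Combining it with Lemma \ref{step} yields the Geronimus relations. We adopt the usual convention $\Ab_0=-I_p$. The restriction on $m$ below says only that the canonical moments in the formulas exist.

\begin{theorem}\label{ger}
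Let $\mu_C$ and $\mu_I$ be as in Theorem \ref{AU}, and let $m\ge0$ with $2m+3\le N(\mu_C)$. The monic orthogonal polynomials of $\mu_I$ satisfy
\begin{equation}\label{three}
(1+x)P_{m+1}(x)=P_{m+2}(x)+P_{m+1}(x)C_{m+1}+P_m(x)B_m
\end{equation}
with the uniquely determined coefficients
\begin{align*}
B_m&=\tfrac14(I_p-\Ab_{2m})(I_p-\Ab_{2m+1}^{\,2})(I_p+\Ab_{2m+2}),\\
C_{m+1}&=\tfrac12(I_p-\Ab_{2m+1})(I_p+\Ab_{2m+2})+\tfrac12(I_p-\Ab_{2m+2})(I_p+\Ab_{2m+3}).
\end{align*}
For $N(\mu_C)\ge1$ the recurrence starts with $(1+x)P_0=P_1+P_0(I_p+\Ab_1)$.
\end{theorem}

\begin{pf}
By (\ref{sumdiff}), $L_{n-1}=R_{n-1}$ and $\Delta_n=\Delta_n^*$. So (\ref{rec}) reads
\[
f_{n+1}=w(f_n-g_n\Ab_n),\qquad g_{n+1}=w^{-1}(g_n-f_n\Ab_n).
\]
Put $y=w+w^{-1}$, $q_0=I_p$ and $q_n=f_n+g_n$ for $n\ge1$. For $1\le n\le N$ these recursions, at the indices $n$ and $n-1$ respectively, give
\[
yq_n-q_{n+1}=(w^{-1}f_n+wg_n)(I_p+\Ab_n),\qquad w^{-1}f_n+wg_n=q_{n-1}(I_p-\Ab_{n-1}).
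\]
(For $n=1$ both sides of the second identity equal $2I_p$.) Hence
\[
yq_n=q_{n+1}+q_{n-1}\zeta_n,\qquad \zeta_n=(I_p-\Ab_{n-1})(I_p+\Ab_n),
\]
which is the matrix form of the recurrence of \cite{dg86}. Applying it twice, we obtain
\[
y^2q_{2m+2}=q_{2m+4}+q_{2m+2}(\zeta_{2m+2}+\zeta_{2m+3})+q_{2m}\zeta_{2m+1}\zeta_{2m+2}.
\]
Here $y^2=2(1+x)$, and $q_{2k}=2^kP_k(x)$ by Lemma \ref{euler}. Division by $2^{m+2}$ gives (\ref{three}) with $C_{m+1}=\frac12(\zeta_{2m+2}+\zeta_{2m+3})$ and $B_m=\frac14\zeta_{2m+1}\zeta_{2m+2}$, as asserted. The coefficients are unique because the $P_k$ are monic. The initial step is $y^2q_0=yq_1=q_2+q_0\zeta_1$, divided by $2$.
\end{pf}

\begin{thebibliography}{99}

\bibitem[Damanik et al.(2008)]{dps}
Damanik, D., Pushnitski, A. and Simon, B. (2008). The analytic theory of matrix orthogonal polynomials. \emph{Surv. Approx. Theory} 4, 1--85.

\bibitem[Delsarte and Genin(1986)]{dg86}
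Delsarte, P. and Genin, Y. (1986). The split Levinson algorithm. \emph{IEEE Trans. Acoust. Speech Signal Process.} 34, 470--478.

\bibitem[Delsarte and Genin(1988)]{dg88}
Delsarte, P. and Genin, Y. (1988). Multichannel singular predictor polynomials. \emph{IEEE Trans. Circuits Syst.} 35, 190--200.

\bibitem[Delsarte et al.(1978)]{dgk}
Delsarte, P., Genin, Y. and Kamp, Y. (1978). Orthogonal polynomial matrices on the unit circle. \emph{IEEE Trans. Circuits Syst.} 25, 149--160.

\bibitem[Derevyagin et al.(2012)]{dvz}
Derevyagin, M., Vinet, L. and Zhedanov, A. (2012). CMV matrices and little and big $-1$ Jacobi polynomials. \emph{Constr. Approx.} 36, 513--535. arXiv:1108.3535.

\bibitem[Dette and Studden(2002)]{ds}
Dette, H. and Studden, W. J. (2002). Matrix measures, moment spaces and Favard's theorem for the interval $[0,1]$ and $[0,\infty)$. \emph{Linear Algebra Appl.} 345, 169--193.

\bibitem[Dette and Wagener(2009)]{dw}
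Dette, H. and Wagener, J. (2009). Matrix measures on the unit circle, moment spaces, orthogonal polynomials and the Geronimus relations. arXiv:0904.4089.

\bibitem[Faybusovich and Gekhtman(1999)]{fg}
Faybusovich, L. and Gekhtman, M. (1999). On Schur flows. \emph{J. Phys. A} 32, 4671--4680.

\bibitem[Gamboa et al.(2018)]{gnr}
Gamboa, F., Nagel, J. and Rouault, A. (2018). Sum rules and large deviations for spectral matrix measures in the Jacobi ensemble. arXiv:1811.06311.

\bibitem[Killip and Nenciu(2004)]{kn}
Killip, R. and Nenciu, I. (2004). Matrix models for circular ensembles. \emph{Int. Math. Res. Not.} 2004, no. 50, 2665--2701.

\bibitem[Morf et al.(1978)]{mvk}
Morf, M., Vieira, A. and Kailath, T. (1978). Covariance characterization by partial autocorrelation matrices. \emph{Ann. Statist.} 6, 643--648.

\bibitem[Simon(2005)]{simon}
Simon, B. (2005). \emph{Orthogonal Polynomials on the Unit Circle, Part 2}. Amer. Math. Soc., Providence.

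\bibitem[Szeg\H{o}(1975)]{szego}
Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th edition. Amer. Math. Soc., Providence.

\bibitem[Whittle(1963)]{whittle}
Whittle, P. (1963). On the fitting of multivariate autoregressions, and the approximate canonical factorization of a spectral density matrix. \emph{Biometrika} 50, 129--134.

\bibitem[Yakhlef and Marcell\'an(2001)]{ym}
Yakhlef, H. O. and Marcell\'an, F. (2001). Orthogonal matrix polynomials, connection between recurrences on the unit circle and on a finite interval. In \emph{Approximation, Optimization and Mathematical Economics}, 369--382. Physica, Heidelberg.

\bibitem[Zagorodnyuk(2011)]{zag}
Zagorodnyuk, S. M. (2011). Truncated matrix trigonometric problem of moments: operator approach. \emph{Ukr. Mat. Zh.} 63, 786--797. arXiv:1012.1534.

\end{thebibliography}

\end{document}
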